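\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\bar A}
\newcommand{\bG}{\bar G}
\newcommand{\ba}{\bar a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Claim}[1]{\bigskip\noindent{\bf Claim #1:}}
\newcommand{\PClaim}[1]{\medskip\noindent{\em Proof of Claim #1:}}

\title[Difference sets and signed sumsets of minimum size]
{On difference sets and signed sumsets of minimum size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the minimum size of $A-A$ among the subsets $A$ of a given size in an
arbitrary finite abelian group, proving a conjecture of Lee.  We then do the
same for the sets $kA-lA$ and for $h$-fold signed sumsets, proving a conjecture
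of Bajnok and Matzke.
\end{abstract}

\maketitle

2020 AMS MSC: Primary: 11B13; Secondary: 11B75, 11P70, 20K01.

Key words: Abelian group, difference set, signed sumset, Kneser's Theorem.

\section{Introduction}

Throughout, $G$ is a finite abelian group of order $N$ and exponent $e$, and
$1\le r\le N$.  For $A=\{a_1,\dots,a_r\}\subseteq G$, we write $hA$ for the set of
sums of $h$ elements of $A$, with repetition allowed.  The {\em difference set}
of $A$ is $A-A=\{a_i-a_j : 1\le i,j\le r\}$, and its {\em $h$-fold signed sumset} is
$$h_\pm A=\{\lambda_1a_1+\cdots+\lambda_ra_r \;:\; \lambda_i\in\Z,\
|\lambda_1|+\cdots+|\lambda_r|=h\}.$$

The minimum size of $hA$ is known \cite{EKP,Pla}: it is the least value of
$$f_h(d,r)=\left(h\lceil r/d\rceil-h+1\right)d$$
over the divisors $d$ of $N$.  Once subtraction is allowed, the order of the group
no longer determines the answer.  For example, a $4$-subset of $\Z_9$ may have just
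seven differences, while every $4$-subset of $\Z_3^2$ has nine.  How small, then,
can $A-A$ and $h_\pm A$ be?

Let us call a divisor $d$ of $N$ {\em admissible} (for $G$ and $r$) if
$\gcd(de,N)\ge r$, and set
$$\varphi_h(G,r)=\min\{f_h(d,r) \;:\; d \mbox{ is admissible}\}.$$
Our main result is the following.

\begin{theorem}\label{diff}
The minimum of $|A-A|$ over the $r$-subsets $A$ of $G$ is $\varphi_2(G,r)$.
\end{theorem}

This was conjectured by Lee \cite{Lee}, who proved it for cyclic groups and for
elementary abelian groups.  The formula extends to any number of terms.

\begin{theorem}\label{mixed}
For positive integers $k$ and $l$, the minimum of $|kA-lA|$ over the $r$-subsets
$A$ of $G$ is $\varphi_{k+l}(G,r)$.
\end{theorem}

For signed sumsets there are two cases.

\begin{theorem}\label{signed}
Let $\rho_\pm(G,r,h)$ be the minimum of $|h_\pm A|$ over the $r$-subsets $A$ of $G$.
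\begin{enumerate}
\item When $h\ge3$, we have $\rho_\pm(G,r,h)=\varphi_h(G,r)$.
\item We have $\rho_\pm(G,r,2)=\min\{\varphi_2(G,r),d_r-1\}$, where $d_r$ is the
least odd divisor of $N$ exceeding $2r$, and $d_r=\infty$ if there is none.
\end{enumerate}
\end{theorem}

Theorem \ref{signed} was conjectured by Bajnok and Matzke
\cite[Conjecture 10]{BM1}, who proved the upper bounds and the cyclic case.  For
partial results, see \cite{BM2,Lee,MP}.

We note that Theorem \ref{mixed} contains the theorem of Green and Ruzsa \cite{GR}
that, when all prime divisors of $N$ are $1$ mod $3$, a sumfree set has size at most
$(e-1)N/(3e)$.  Indeed, for larger $r$, each admissible $d$ has $N/d$ dividing $e$
and $f_3(d,r)\ge N$, so $0\in 2A-A$.

The proofs are combinatorial.  We factor out a maximal subgroup whose cosets nearly
fill $A-A$, a choice in the spirit of Hamidoune's isoperimetric method \cite{Ham}.
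We then show that the image of $A$ is evenly spread over the lines of an affine
plane, more evenly than a theorem of Blokhuis permits.  The use of level sets and of
the lines of $\Z_p^2$ in this problem is due to Lee \cite{Lee}.  Section 2 collects
our tools.  Theorem \ref{diff} is proved in Sections 3--6, and Theorems \ref{mixed}
and \ref{signed} in Section 7.

\section{Preliminaries}

We rely on five known results.  All sets in the first three are nonempty.

\begin{theorem}[Kneser's Theorem; \cite{Kne,Nat}]
If $U$ is the stabilizer of $X_1+\cdots+X_h$ in $G$, then
$|X_1+\cdots+X_h|\ge|X_1+U|+\cdots+|X_h+U|-(h-1)|U|$.
\end{theorem}

\begin{theorem}[Chowla; \cite{Cho,Nat}]\label{chowla}
If $X,Y\subseteq\Z_q$ and every nonzero element of $Y-Y$ generates $\Z_q$, then
$|X-Y|\ge\min\{q,|X|+|Y|-1\}$.
\end{theorem}

\begin{theorem}[Kemperman--Scherk; \cite{Kem,Sch}]\label{KS}
If some element of $X+Y$ has exactly $j$ representations $x+y$ with $x\in X$ and
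$y\in Y$, then $|X+Y|\ge|X|+|Y|-j$.
\end{theorem}

\begin{theorem}[Blokhuis; \cite{Blo}]\label{blok}
Let $p$ be a prime and $1\le t\le p-1$.  A subset of $\Z_p^2$ with at least $t$ points
on every affine line has size at least $(t+1)p-1$.  Equivalently, for
$0\le j\le p-2$, a subset with at most $j+1$ points on every line has size at most
$jp+1$.
\end{theorem}

\begin{theorem}[Lee; \cite{Lee}]\label{lee}
Theorem \ref{diff} holds for elementary abelian $p$-groups.  In particular, if $X$ is
a subset of such a group and $|X|>jd$, where $d$ is a power of $p$ and
$1\le j\le p-1$, then $|X-X|\ge\min\{2j+1,p\}\,d$.
\end{theorem}

Observe that $N/e$ is admissible, as is every divisor $d\ge r$ of $N$.  If $d$ is
admissible, then so are $\gcd(d,N/e)$ and all multiples of $d$ that divide $N$.
Let $U\le G$.  A divisor that is admissible for $U$ and $r$ is admissible for $G$ and
$r$; and if $d$ is admissible for $G/U$ and $\lceil r/|U|\rceil$, then $d|U|$ is
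admissible for $G$ and $r$.  Hence
\begin{equation}\label{mono}
\varphi_h(G,r)\le\varphi_h(U,r)\ \mbox{ if } r\le|U|,\qquad
\varphi_h(G,r)\le|U|\,\varphi_h(G/U,\lceil r/|U|\rceil).
\end{equation}

The upper bounds in Theorems \ref{diff} and \ref{mixed} come from the construction in
\cite{BM1,Lee}.  Write $G=G_0\times\Z_e$.  Given an admissible $d$, let $U$ be the
product of a subgroup of $G_0$ of order $d'=\gcd(d,N/e)$ and the subgroup of $\Z_e$ of
order $d/d'$.  Then $G/U$ has an element of order $d'e/d\ge r/d$, so we may take $A$
inside an arithmetic progression of $\lceil r/d\rceil$ cosets of $U$.  This gives
$|kA-lA|\le f_{k+l}(d,r)$.

The {\em level sets} of a set $X$ with respect to a subgroup $K$ are
$X_1\supseteq\cdots\supseteq X_{|K|}$, where $X_i$ is the set of $K$-cosets that
contain at least $i$ elements of $X$.  Their sizes add up to $|X|$.  We often use the
{\em pigeonhole principle} in this form: if $X$ and $Y$ each lie in a coset of $K$ and
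$|X|+|Y|>|K|$, then $X-Y$ is a full coset.  A set $Z$ is {\em symmetric} if $Z=-Z$.

\begin{lemma}\label{odd}
Let $X$ and $Y$ be intersecting subsets of an abelian group $Q$ of odd order, and let
$U$ be the stabilizer of $X-Y$.  If a nonempty symmetric set $Z$ is disjoint from
$X-Y$, then $|Q|-|X|\ge2|U|$ and $|X|+|Y|\le|Q|-|Z|/2$.
\end{lemma}

\begin{proof}
Since $U\subseteq X-Y$, the set $Z$ misses $U$, and so it meets at least two cosets of
$U$.  As $Z+U$ is disjoint from $X-Y$, the first claim follows.  Kneser's Theorem gives
$|X|+|Y|\le|Q|-|Z+U|+|U|$, and thus the second.
\end{proof}

\section{A minimal counterexample}

In Sections 3--6 we assume that $A$ is an $r$-subset of $G$ whose difference set
$D=A-A$ has size less than $\varphi_2(G,r)$, with $N$ as small as possible.  We set
$$\rho=|D|-2r,\qquad \delta=r/N,$$
and say that $A$ is {\em dense} if $\delta>1/3$.

By \eqref{mono}, $D$ generates $G$ and has trivial stabilizer.  Thus $\rho\ge-1$ by
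Kneser's Theorem.  For each admissible $d$ we have
\begin{equation}\label{round}
|D|<(2k+1)d \quad\mbox{and}\quad \rho\le d-3,\qquad\mbox{where } k=\lceil r/d\rceil-1.
\end{equation}
In particular, $1$ is not admissible, and
\begin{equation}\label{nodiv}
\mbox{no divisor of $N$ lies in $[r,|D|]$, an interval containing $[r,2r-1]$.}
\end{equation}
So $D\ne G$, and $\delta\le1/2$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item If $d\mid N$ is not admissible, then $3\le\gcd(e,N/d)<r/d$.
\item If $N$ is even, then $|D|<N/2$ and $\delta\le1/4$.  If $3\mid N$ and $A$ is not
dense, then $\delta\le1/6$.
\item If $N$ is odd, then $N-|D|>2N/e>2\rho$.
\item If $\{0\}<U<G$, then $|A+U|\ge r+|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the upper bound is the definition.  If $\gcd(e,N/d)\le2$, then $N/d$ is a power
of $2$, contrary to \eqref{nodiv}.  For (2), apply \eqref{nodiv} to $N/2$ and $N/3$.

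For (3), take $g\notin D$, of order $\ell\le e$.  Each coset of $\langle g\rangle$
contains at most $(\ell-1)/2$ elements of $A$, so $r\le(e-1)N/(2e)$.  Now use
\eqref{round} with $d=N/e$.

If (4) fails, then any two $U$-cosets meeting $A$ together contain more than $|U|$ of
its elements.  There are at least two such cosets, so one of them is more than half
full.  By the pigeonhole principle $D+U=D$, a contradiction.
\end{proof}

Let $d_0$ be the least admissible divisor; it divides $N/e$.  We call $A$
{\em exceptional} if $e=9$ and $3d_0<r\le4d_0$.  In that case $|D|<7d_0$ and
$\rho<r/3$.

\begin{lemma}\label{quarter}
The group $G$ is not of the form $\Z_p^t$ or $\Z_2\times\Z_p^t$ with $p$ prime, and
$d_0<r/2$.  Unless $A$ is exceptional, we have $\rho<r/4$.
\end{lemma}

\begin{proof}
Write $d=d_0$, and let $p$ be its least prime divisor.  Then $de/p<r\le de$, so $p$ is
odd by \eqref{nodiv}.  By Theorem \ref{lee} we have $e\ge2p$, so $d<r/2$.  If $e\ge4p$
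or $e=9$, we are done, as $\rho<d$.  For the remaining cases, note that by Kneser's
Theorem, nonempty subsets $X,Y$ of a $p$-group satisfy
\begin{equation}\label{pgroup}
|X-Y|\ge\min\{k,p\}\,d\qquad\mbox{whenever } |X|+|Y|>kd.
\end{equation}
In these cases $d$ is a power of $p$.  Let $X$ and $Y$ be the largest and second largest
intersections of $A$ with cosets of the Sylow $p$-subgroup; both are nonempty.

Suppose that $e=2p$.  If $4\mid N$, then $r>4d$ by \eqref{nodiv}, as needed.  Otherwise
$G=\Z_2\times\Z_p^t$.  With $k=\lceil r/d\rceil-1\in[2,2p-1]$, Theorem \ref{lee} and
\eqref{pgroup} give
$$|D|\ge|X-X|+|X-Y|\ge\min\{2\lfloor k/2\rfloor+1,p\}\,d+\min\{k,p\}\,d.$$
The right side is $f_2(de,r)$ if $k\ge p$.  If $k<p$, it is $f_2(d,r)$ for even $k$ and
$f_2(2d,r)$ for odd $k$.  Each is a contradiction.

Suppose that $e=3p$ with $p\ge5$; we may assume that $3d<r\le4d$.  If $9\mid N$, then
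$3d/p$ is admissible, so $\rho<r/5$.  Otherwise $|X|>d$ and $|X|+|Y|>2d$, so
$|D|\ge|X-X|+2|X-Y|\ge7d$, contrary to \eqref{round}.
\end{proof}

\begin{lemma}\label{few}
If $K\le G$ and $A+K\ne G$, then $A$ meets at least three cosets of $K$, and at least
four if $A$ is exceptional.
\end{lemma}

\begin{proof}
Since $D$ generates $G$, the image of $A$ in $G/K$ is not a coset of a subgroup.  If $A$
meets just two cosets, in sets $X$ and $Y$, it follows that $|D|\ge r/2+2|X-Y|$.  As
$\rho<r/2-3$, we get $|X-Y|<r-1$.  By Kneser's Theorem, the stabilizer $U$ of $X-Y$ is
nontrivial and $|A+U|<r+|U|$, contradicting Lemma \ref{basic}(4).

Now let $A$ be exceptional and meet three cosets, in sets with $|X|\ge|Y|\ge|Z|$.  Then
$D$ meets at least five cosets, so $|D|\ge|X-X|+2|X-Y|+2|Y|$.  If $|Y|<d_0/3$, then
$|D|\ge3|X|>7d_0$.  Otherwise we use $|X-Y|\ge2d_0$, from \eqref{pgroup}, and
$|X-X|\ge\varphi_2(K,d_0+1)\ge7d_0/3$, from the minimality of $N$.  Again
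$|D|\ge7d_0$, a contradiction.
\end{proof}

\section{Passing to a quotient}

Call a subgroup $H$ {\em good} if $H\subseteq D$ and the $H$-cosets contained in $D$
cover at least $2r-|H|$ elements.  The trivial subgroup is good.  We fix a maximal good
subgroup $H$, and let $\bA$ be the image of $A$ in $\bG=G/H$.  Let $F\subseteq\bG$ be the
set of cosets contained in $D$, and let $T=\bG\setminus F$.  We put $M=|\bG|$,
$m=|\bA|$, and
$$\mu=\frac r{|H|},\qquad \Delta=\frac{|D|}{|H|},\qquad
\sigma=\frac{\max\{\rho,0\}}{|H|},\qquad \lambda=\frac\sigma\mu,$$
$$w=\mu+\sigma,\qquad \eps=M-2\mu,\qquad \nu=M-\Delta.$$
Thus $\mu>1$ by \eqref{nodiv}, and $\lambda<1/4$ (or $\lambda<1/3$, if $A$ is
exceptional).  Also,
$$|F|\ge2\mu-1,\qquad \eps-\sigma\le\nu\le|T|\le\eps+1.$$
If $u|H|$ is admissible and $k=\lceil\mu/u\rceil-1$, then \eqref{round} gives
\begin{equation}\label{R}
\Delta<(2k+1)u,\qquad 2\mu+\sigma\le(2k+1)u,\qquad \sigma<u.
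\end{equation}
If $N$ is odd, then $|T|$ is even, and Lemma \ref{basic}(3) gives
\begin{equation}\label{T}
3\sigma<\eps<3\nu/2.
\end{equation}

\begin{lemma}\label{arm}
There are sets $Y\subseteq X\subseteq\bA$ with $|X|+|Y|\ge2\mu$ and $X-Y\subseteq F$.
Furthermore, every nontrivial subgroup $K$ of $\bG$ has $|\bA+K|\ge2\mu$, and if
$\bA+K\ne\bG$, then
$$|\bA+K|-|K|\ge\tfrac23\max\{|\bA+K|,\,2\mu+\sigma\}.$$
\end{lemma}

\begin{proof}
Take the level sets of $A$ with respect to any subgroup $J$.  By averaging, some $t$ has
$|A_t|+|A_{|J|+1-t}|\ge2r/|J|$, and all cosets in $A_t-A_{|J|+1-t}$ lie in $D$.  With
$J=H$ this is the first claim.

Now let $J$ be the preimage of $K$.  If $|\bA+K|<2\mu$, then both level sets are
nonempty, and one contains the other.  By Kneser's Theorem, the stabilizer of the
difference of their preimages is good.  It contains $J$, contrary to the choice of $H$.

For the last claim, Lemma \ref{few} gives $|K|\le|\bA+K|/3$.  If $|J|$ is admissible,
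then $|\bA+K|$, being a multiple of $|K|$ that is at least $2\mu$, is at least
$2\mu+\sigma$ by \eqref{R}.  If not, then $|K|<\mu/3$, and
$|\bA+K|-|K|>5\mu/3>\frac23(2\mu+\sigma)$.
\end{proof}

Let $\theta=1-\nu/|T|$ be the average density of $D$ in the cosets belonging to $T$.

\begin{lemma}\label{theta}
We have $\theta<\min\{\delta,1/3\}$.  If $N$ is odd, then $\nu-\sigma>1$.
\end{lemma}

\begin{proof}
Suppose first that $|H|$ is admissible, and let $k=\lceil\mu\rceil-1\ge1$.  By \eqref{R},
$2k-1<|F|\le\Delta<2k+1$, so $|F|=2k$.  As $F$ is symmetric and contains $0$, the order
$N$ is even.  If $k=1$, then $F$ is a subgroup, contrary to \eqref{nodiv}.  So $\mu>2$,
and $\theta=(\Delta-|F|)/|T|<2/M<\delta\le1/4$.

Now suppose that $|H|$ is not admissible, so that $e'=\gcd(e,M)$ satisfies
$3\le e'<\mu$.  Assume that $A$ is not dense.  Then $\nu-\sigma\ge\mu-2\sigma>1$.  Since
$\theta\le(\sigma+1)/(\eps+1)$, it suffices to check that
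$(\sigma+1)/\mu\le1-2\delta$.  If $3\mid N$, the left side is less than $2/3$, and
$\delta\le1/6$.  If $3\nmid N$, then $\mu>4$, so it is less than $1/2$; this suffices for
$\delta\le1/4$.  In the remaining case $N$ is coprime to $6$.  Both $e$ and $M$ are
composite, so $\sigma+1<M/e+1\le2M/25$, while $\delta(1-2\delta)\ge1/9$.

Finally, let $A$ be dense, so that $N$ is odd.  By \eqref{T},
$\nu>\frac23(|T|-1)\ge|T|/3$.  Choose a coset $g\in T$ in which $D$ has density at most
$\theta<2/3$, and let $f(c)$ be the density of $A$ in the coset $c$.  We always have
$f(c)+f(c+g)\le1$.  If both terms are positive, then Kneser's Theorem, with a stabilizer
of odd index $i\ge3$ in $H$, gives
$$f(c)+f(c+g)\le1-\lfloor(1-\theta)i\rfloor/i.$$
This is at most $4/5$, and at most $2/3$ if $\theta<1/2$.

Let $\ell\le e'$ be the order of $g$.  On a coset of $\langle g\rangle$ where $f$ has a
zero, $f$ sums to at most $(\ell-1)/2$; on any other, to at most $2\ell/5$.  Since
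$M\ge3e'\ge9$, we get $\eps\ge M/\max\{e',5\}\ge9/5$.  Now \eqref{T} gives $\nu>|T|/2$,
both for $|T|=2$ and for $|T|\ge4$.  So $\theta<1/2$, and repeating the count with $2/3$
in place of $4/5$ gives $\eps\ge u$, where $u=M/e'$.

Apply \eqref{R} to this integer $u$.  Then $j=e'-2k-1\ge2$, $\nu>ju$, $\sigma<u$, and
$\eps<(j+1)u$.  Hence $|T|\le(j+1)u$, and both claims follow.
\end{proof}

\begin{proposition}\label{pair}
The order of $H$ is not admissible, $\mu>3$, and $m\le w+1<19\mu/12$.  There are a
nonempty set $B\subseteq\bA$ and a symmetric set $S\ne\bG$ containing $\bA-B$ such that
$|S|\ge2\mu-1$ and, with $b=|B|$ and $\partial=|S|-b$,
\begin{equation}\label{P}
\partial\le w\ \mbox{ if $A$ is dense},\qquad
\partial\le\mu+\lambda b\ \mbox{ otherwise}.
\end{equation}
\end{proposition}

\begin{proof}
Take level sets with respect to $H$.  Each $D_t$ is symmetric and contains $F$ and
$\bA-A_t$.  The numbers $\partial_t=|D_t|-|A_t|$ have average $w_0=\Delta-\mu\le w$.
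Call $t$ {\em proper} if $D_t\ne\bG$.  The other values of $t$ form a proportion
$\theta_0\le\theta$ of all, and they have $\partial_t\ge M-m$.

If $A_t$ is empty, then Lemma \ref{theta} gives
\begin{equation}\label{empty}
(1-\theta_0)\partial_t\ge(1-\theta)|F|=\Delta-\theta M>w_0.
\end{equation}
If $t$ is proper and $A_t$ is nonempty, then the stabilizer $K$ of $\bA-A_t$ satisfies
\begin{equation}\label{kn}
\bA+K\ne\bG,\qquad \partial_t\ge|\bA+K|-|K|.
\end{equation}

We claim that some proper $t$ has $\partial_t\le w_0$.  Suppose not.  We obtain a
contradiction by showing that $\theta_0(M-m)+(1-\theta_0)\partial_t>w_0$ for every proper
$t$.  By \eqref{empty} we may assume \eqref{kn}.  As $\theta_0<1/3$, it suffices to prove
one of
$$M-m+\partial_t\ge2w_0,\qquad M-m+2\partial_t\ge3w_0.$$
Note that $M-m+\partial_t\ge M-|K|$.  If $N$ is even, then $|K|\le M/4$ by Lemma
\ref{few}, and $2w_0\le5M/8$.  If $N$ is odd and $K$ is trivial, we use
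$M-2w_0\ge\nu-\sigma>1$.  If $N$ is odd and $K$ is nontrivial, then $M-m\ge2|K|$ by Lemma
\ref{odd} and $\partial_t\ge2\mu-|K|$ by Lemma \ref{arm}, so
$M-m+2\partial_t\ge4\mu\ge3w_0$.  This proves the claim.

For this $t$, the set $A_t$ is nonempty by \eqref{empty}.  The subgroup $K$ in \eqref{kn}
is trivial by Lemma \ref{arm}, because $\frac23(2\mu+\sigma)>w$.  Hence $m\le w_0+1$.  If
$|H|$ were admissible, then \eqref{R} would give $m\le\lceil\mu\rceil$, contrary to Lemma
\ref{basic}(4).  So $\mu>\gcd(e,M)\ge3$, and $\mu>9$ if $A$ is exceptional.  Either way,
$w+1<19\mu/12$.

If $A$ is dense, we take $B=A_t$ and $S=D_t$.  Otherwise we use instead a $t$ with
$\partial_t\le\mu+\lambda|A_t|$, which exists by averaging.  Then
$2\mu-1\le|S|\le\mu+(1+\lambda)b$.  So $B$ is nonempty and $|S|<3\mu\le M$; in the
exceptional case we have $|S|<4\mu<M$ instead.
\end{proof}

We record two consequences of \eqref{P}:
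\begin{gather}
b\ge(\mu-1)/(1+\lambda)>\mu/2\quad\mbox{if $A$ is not dense};\label{b1}\\
\partial\le w\ \mbox{ and }\ b\ge\mu-\sigma-1\quad\mbox{if } b\le\mu.\label{b2}
\end{gather}

\section{Cosets of a cyclic subgroup}

In this section we show that no coset of a suitable cyclic subgroup contains twice its
share of $\bA$.

\begin{proposition}\label{main}
Let $K\le\bG$ have order $q\ge3$ and index $n\ge3$, with $\sigma<n/3$.  Suppose that $K$
contains a nonzero element of $\bA-\bA$, and that each such element generates $K$.
Suppose also that $\delta\le1/9$ or that $q$ is a prime dividing $n$.  Then every coset
of $K$ contains at most $2k$ elements of $\bA$, where $k=\lceil\mu/n\rceil-1$.
\end{proposition}

\begin{proof}
Let $Q=\bG/K$.  We denote the level sets of $\bA$, $B$, and $S$ with respect to $K$ by
$\bA_j$, $B_j$, and $S_j$, and their sizes by $a_j$, $b_j$, and $s_j$.  Let $\alpha$ and
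$\beta$ be the numbers of nonempty level sets of $\bA$ and $B$.  We assume, for a
contradiction, that $\alpha\ge2k+1$; we also have $\alpha\ge\max\{2,\beta\}$.  Put
$$a=a_1,\qquad \ba=n-a,\qquad g_j=s_j-b_j,$$
so that $\partial=g_1+\cdots+g_q$.  Note that \eqref{R} applies with $u=n$.  Lemma
\ref{arm} gives $qa\ge2\mu$, that is, $\ba\le\eps/q=(1-2\delta)n$.

By Theorem \ref{chowla}, for $i\le\alpha$, $j\le\beta$, and $l\le\min\{q,i+j-1\}$ we have
\begin{equation}\label{L1}
\bA_i-B_j\subseteq S_l,\quad\mbox{and so}\quad s_l\ge\max\{a_i,b_j\}.
\end{equation}
In particular, $s_j\ge a$ for $j\le\beta$.  Since $S_q\ne Q$, the pigeonhole principle
gives
\begin{equation}\label{L2}
b_j+b_{q+1-j}\le n.
\end{equation}
Let $\kappa^*=\frac23(2\mu+\sigma)$.  Let $\kappa$ be the largest of $2a/3$ and
$\kappa^*/q$, together with $3a/4$ if $A$ is exceptional, and $a-\ba/2$ if $N$ is odd.
Then $\kappa\le a$.  Applying Kneser's Theorem to $\bA_1-B_j$ and using Lemmas \ref{odd},
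\ref{few}, and \ref{arm}, we find that
\begin{equation}\label{L3}
s_j=n\quad\mbox{or}\quad g_j\ge\kappa,\qquad\mbox{for each } j\le\beta.
\end{equation}
We proceed through six claims.

\Claim{1} If $A$ is not dense, then $\kappa+b_1>n$.  Consequently $s_1=n$,
$\kappa>\ba$, $a>n/2$, and $\kappa>2n/5$.

\PClaim{1} Suppose that $\kappa+b_1\le n$, so that $g_j\ge\kappa$ for all $j\le\beta$.
We contradict \eqref{P} in each of three cases.

{\em Case $\beta=1$.}  Here $\partial\ge\kappa+s_2\ge\kappa+b$ and $a\ge b$.  If $A$ is
exceptional, then $u=d_0/|H|$ is an integer and $\mu>3u$, so
$|S|\ge6u\ge\frac67(2\mu+\sigma)$.  Then \eqref{P} gives $b\ge5\mu/7$, and so
$\partial\ge7b/4>\mu+\lambda b$.

Otherwise $\partial<\mu+b/4$ and $2\mu\le\partial+b+1$, so $5b/3\le\partial<3b/2+1$.  The
only solution in integers with $\partial+b>5$ is $b=3$, $\partial=5$.  This forces
$m\ge5$, $s_1=5$, $s_2=3$, $a=3$, and $\alpha=2$.  Thus $a_2\ge2$ and
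$|\bA_2-B_1|=|B_1|=3$, so $\bA_1=B_1$ is a coset of a subgroup of order $3$.  As $D$
generates $G$, we get $n=3$, contradicting $s_1=5$.

{\em Case $\beta\ge2$ and $\alpha+\beta\le q+1$.}  By \eqref{L1},
$s_{\beta+i-1}\ge a_i$ for $2\le i\le\alpha$.  For $\beta\ge3$ this gives
$\partial\ge\beta\kappa+m-a\ge m+b/3$, which is too large.  For $\beta=2$ it gives
$\partial\ge m+E$, where
$$E=g_1+g_2+|\bA_2-B_2|-a_2-a.$$
It suffices to prove that $E\ge b/4$, and that $E\ge b/3$ if $A$ is exceptional.  Let $U$
be the stabilizer of $\bA_2-B_2$.  If $B_2$ meets two or more cosets of $U$, then
Kneser's Theorem gives $E\ge a/3+b_2/2\ge b/3$.  So let $B_2$ lie in one coset.
\begin{itemize}
\item If $U=Q$, then $E\ge2\kappa+n-2a\ge n-\kappa\ge b_1\ge b/2$.
\item If $U$ has index $2$, then $A$ is not exceptional.  As $\bA_1$ meets both cosets,
$g_2\ge n/2$, so $E\ge(n-\kappa)/2\ge b/4$.
\item Otherwise $\bA_1$ meets at least three cosets by Lemma \ref{few}, so $g_2\ge2b_2$
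and $E\ge\max\{2\kappa-a,\ \kappa+2b_2-a\}$.  Averaging with weights $7/8$ and $1/8$
gives $E\ge b/4$.  When $\kappa\ge3a/4$, weights $5/6$ and $1/6$ give $E\ge b/3$.
\end{itemize}

{\em Case $\alpha+\beta>q+1$.}  Let $\psi(x)=2\sqrt{\kappa^*x}-x$.  By the AM--GM
inequality, $\kappa^*/(1+\zeta)+\zeta x\ge\psi(x)$ for all $\zeta,x\ge0$.  If
$\alpha>\beta$, then \eqref{L1} gives $s_{\beta+1}+\cdots+s_q\ge\zeta b$ with
$\zeta=(q-\beta)/\beta$.  So $\partial\ge\beta\kappa+\zeta b\ge\psi(b)$.

If $\alpha=\beta$, put $\zeta=(q-\beta)/(\beta-1)<1$.  Then
$s_{\beta+1}+\cdots+s_q\ge\zeta(m-a)$ and $\beta=(q+\zeta)/(1+\zeta)$, so
$$\partial\ge\left(\beta-\frac{3\zeta}2\right)\kappa+\zeta m
\ge\frac{\kappa^*}{1+\zeta}+\zeta\left(m-\frac{\kappa^*}q\right)
\ge\psi\left(m-\frac{7\mu}{18}\right).$$
In the last step we used $\kappa^*\le14\mu/9$, and that $q\ge4$ if $\zeta>0$.

After scaling to $\mu=1$, it remains to see that $\psi(b)-1-\lambda b$ is positive for
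$1/2\le b\le19/12$, and that $\psi(m-7/18)-1-\lambda m$ is positive for
$1\le m\le19/12$.  Both expressions decrease with $\lambda$ and are concave in the other
variable.  At $\lambda=1/3$, the endpoint values of the first exceed $0.09$ and $0.02$,
and those of the second exceed $0.005$ and $0.003$.

\Claim{2} We have $k\ge1$ and $b>(k-1/2)n$.

\PClaim{2} If $k=0$, then $A$ is not dense, so $s_1=n\ge(2+\lambda)\mu$.  Since
$s_{j+1}\ge b_j$, we get $|S|\ge(2+\lambda)\mu+2b/3$.  Then \eqref{P} yields
$(1+\lambda)\mu\le(\lambda+1/3)b$, which is false as $b<2\mu$.

For the second statement we may assume that $b\le\mu$.  We have $|S|\ge2\mu-1$, and thus
$|S|\ge2kn$.  So $2b\ge2|S|-2w\ge2kn-2\sigma-1>(2k-1)n$.

\Claim{3} We have $q\ge2k+3$.

\PClaim{3} We have $q>2k$, and $q$ is odd or exceeds $9k$.  So suppose that $q=2k+1$.
Then $A$ is dense, $\alpha=q$, $\eps<n$, and $\kappa\ge n-3\ba/2>n/2$.  By \eqref{T} and
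\eqref{P},
\begin{equation}\label{half}
\partial\le w<qn/2-\eps/6.
\end{equation}
For $j>\beta$ we have $g_j\ge b_1$ by \eqref{L1}.  For $j\le\beta$ with $b_j\le n/2$ we
have $g_j\ge n/2$ by \eqref{L3}.

Suppose that $b_1\le n/2$.  Then $\beta\ge q-1$ by Claim 2, and $\beta\neq q$ by
\eqref{half}.  Also,
$$b\ge2kn-w>(q-2)n/2+\eps/6\ge(q-1)\ba.$$
So $b_1>\ba$, whence $s_1=n$ and $g_1+g_q\ge n$.  This contradicts \eqref{half}.

So $b_1>n/2$, and $g_j\ge n/2$ whenever $b_j\le n/2$.  Write $j'=q+1-j$, and call $j$
{\em deficient} if $b_j>n/2$ and $g_j+g_{j'}<n$.  For such $j$ we have $s_j=n$, and
therefore $j'\le\beta$; by \eqref{L2}, we also have $j<j'$ and $s_{j'}<n$.  So
$g_{j'}\ge\kappa$, which gives
$$b_j>\kappa,\qquad g_j+g_{j'}\ge\ba+\kappa\ge n-\eps/(2q).$$
By \eqref{half}, more than $q/3$ indices are deficient.  Thus $q\ge5$, and some deficient
$j$ is at least $(q+1)/3$.  With $l=(q+1)/2$ we then have $j+l-1\ge j'$, so
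$B_j-B_l\subseteq S_{j'}\ne Q$.  Hence $b_l\le n-b_j<n-\kappa$, and
$g_l\ge\kappa\ge n/2+\eps/5$.  Altogether $\partial\ge qn/2-\eps/4+\eps/5$, contradicting
\eqref{half}.

\bigskip

Claims 2 and 3 rule out $e=9$, since $q=9$ would require $\delta\le1/9$.  So
$\lambda<1/4$.  By \eqref{R} we have $w<(k+2/3)n$ and $\delta\le(2k+1)/(2q)$; in
particular, if $A$ is dense, then $q\le4k$, $k\ge2$, and $n\ge q\ge7$.  By \eqref{P},
$\partial\le w+\lambda(m-\mu)\le w+\lambda(\sigma+1)$.  Therefore,
\begin{equation}\label{U}
\partial<\left(k+\tfrac34\right)n+\tfrac14\le\left(k+\tfrac56\right)n,\qquad
\partial<\mu+\tfrac n2,\qquad \partial<m+\tfrac n3.
\end{equation}
Furthermore, since $2\sigma+1<n$, \eqref{b2} shows that
\begin{equation}\label{U2}
\partial\le w<n+b\qquad\mbox{if } b\le kn.
\end{equation}

\Claim{4} Either $\beta\ge2k+1$, or $\beta=2k$ and $b\le kn$.

\PClaim{4} Otherwise, by Claim 2, we have $\beta\le2k$ and $\beta<2b/n$.  Let $b(c)$ be
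the number of elements of $B$ in the coset $c\in Q$.  For each $x\in Q$, some $c$ has
$b(c)+b(c+x)\ge2b/n$, and then both terms are positive.  So every coset contains at least
$\min\{q,\lceil2b/n\rceil-1\}$ elements of $S$.  Moreover, fixing $c_0\in\bA_\alpha$, the
coset $c_0-c$ contains at least $\min\{q,b(c)+2k\}$ elements of $S$ whenever $b(c)>0$.

Suppose that $b>kn$.  If $A$ is not dense, then $q\ge3k+1$, so each coset $c_0-c$ contains
at least $b(c)+k+1$ elements of $S$, contrary to \eqref{U}.  If $A$ is dense, it contains
at least $2k+\min\{3,b(c)\}\ge2k+3b(c)/(2k)$.  Then $|S|>(k+3/4)2n>2w+1\ge w+m$, contrary
to \eqref{P}.

Suppose that $b\le kn$, so that $\beta\le2k-1$.  If $k=1$, we get $|S|\ge n+2b$, contrary
to \eqref{U2}.  If $k\ge2$, then $c_0-c$ contains at least $2k-1+4b(c)/(2k-1)$ elements of
$S$.  So $|S|>(2k+1)n>w+b$, again contrary to \eqref{U2}.

\Claim{5} With $\gamma=\max\{\beta,2k+1\}$, we have $2\gamma\ge q+2$.

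\PClaim{5} Otherwise $q\ge4k+1$, so $A$ is not dense and Claim 1 applies.  By \eqref{L1},
$$\partial\ge\begin{cases}
s_1+\cdots+s_{2k}&\mbox{if }\beta=2k,\\
s_1+\cdots+s_{\beta-1}+g_\beta&\mbox{if }\alpha>\beta>2k,\\
g_1+s_2+\cdots+s_\beta&\mbox{if }\alpha=\beta.
\end{cases}$$
As $g_1+s_\beta\ge\ba+a=n$, in each case $\partial\ge n+s_2+\cdots+s_{2k}\ge kn+s_2$.  So
$s_2<n$ by \eqref{U}, and $g_j\ge\kappa$ for $2\le j\le\beta$.

In the second case we now get $\partial\ge n+(2k-1)a+\kappa>(k+9/10)n$.  In the third,
using $s_{\beta+i-1}\ge a_i$, we get $\partial\ge\ba+2\kappa+m-a\ge m+n/3$.  Both
contradict \eqref{U}.

In the first case $\partial\ge n+(2k-1)\kappa+b-a$, so $k=1$ by \eqref{U2}.  Then
$$\partial\ge n+\max\{a,b-a/3\}\ge n+3b/4.$$
Now \eqref{P} and \eqref{b1} give $\mu\ge n+b/2\ge n+2(\mu-1)/5$.  As $\mu\le3n/2$, this
forces $n\le4$.  But $a\ge3$ by Lemma \ref{few}, so $\partial\ge n+a\ge7n/4>w$, contrary
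to \eqref{U2}.

\Claim{6} With $z=q-\gamma$, we have
\begin{equation}\label{F}
\partial\ge\ba+za+(q-2z-1)\kappa.
\end{equation}

\PClaim{6} By \eqref{L1}, $s_{\gamma+i-1}\ge b_i$ for $2\le i\le z+1$.  Since
$z+1<\gamma$ by Claim 5,
\begin{equation}\label{split}
\partial\ge(g_1+g_\gamma)+\sum_{i=2}^{z+1}s_i+\sum_{j=z+2}^{\gamma-1}g_j.
\end{equation}
The last sum has $q-2z-2$ terms, and its range is invariant under $j\mapsto q+1-j$.  If
$\gamma=\beta$ and $s_\beta=n$, then \eqref{L2} gives $\partial\ge(q-1)n/2\ge(k+1)n$,
which is impossible.

Note that $\ba\le\kappa\le a$, whether or not $A$ is dense.  So if $\gamma=\beta$, then
$g_1+g_\gamma\ge\ba+\kappa$.  The same holds if $\beta=2k$: then $g_\gamma\ge b_1$, and
$s_1=n$ by Claim 1 or, for dense $A$, because $b_1\ge b/(2k)>3n/8>\ba$.  In the last sum
of \eqref{split}, we have $g_j+g_{q+1-j}\ge\ba+\kappa$ by \eqref{L2} and \eqref{L3}.

Suppose that $s_i=n$ for all $2\le i\le z+1$.  Then $\partial\ge q(\ba+\kappa)/2$.  For
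odd $N$, this is at least $M/2-\eps/4=\mu+\eps/4$, which contradicts \eqref{U} as
$\eps\ge(q-2k-1)n\ge2n$.  For even $N$, it is at least
$M/3\ge\frac23(2\mu+\sigma)>\mu+2\sigma$, which contradicts \eqref{P}.  Hence $s_{z+1}<n$.
So each term in the last sum of \eqref{split} is at least $\kappa$, and \eqref{F} follows.

\bigskip

We can now finish the proof.  Suppose first that $q\ge4k+1$, and let $v=q-2z-1\ge1$.  Then
$q+v$ is odd, so $q+v\ge4k+3$.  Replace $\kappa$ in \eqref{F} by $\max\{\ba,2a/3\}$.  The
result is linear in $a$ on $[n/2,3n/5]$ and on $[3n/5,n]$, and its values at the three
endpoints are
$$\frac{q+v+1}4\,n,\qquad\frac{3q+v+1}{10}\,n,\qquad\frac{3q+v-3}6\,n.$$
These are all at least $(k+1)n$, unless $q=5$.  If $q=5$, then $k=1$ and $n\ge5$, and they
are at least $9n/5\ge7n/4+1/4$.  This contradicts \eqref{U}.

Suppose now that $q\le4k$.  Then $\delta>1/4$, so $N$ is odd, $y=4k-q\ge1$, $k\ge2$, and
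$n\ge7$.  The right side of \eqref{F} decreases with $z$, and $z\le q-2k-1$.  Using
$\kappa\ge n-3\ba/2$ and $\ba\le(1-2\delta)n$, we get
$$\partial\ge2kn-\frac{q+2y-1}2\,\ba\ge\mu+\delta n+(y-1)\left(2\delta-\tfrac12\right)n
\ge\mu+\delta n.$$
If $A$ is dense, this exceeds $w$.  If not, then $N$ is coprime to $6$, so
$\sigma<M/e\le n/5$ and $\lambda<1/10$; hence $\partial\le w+\lambda(\sigma+1)<\mu+n/4$.
Both cases are contradictory.
\end{proof}

\section{Difference sets}

We are now ready to prove Theorem \ref{diff}.  Our first task is to find a copy of
$\Z_p^2$ to which Proposition \ref{main} can be applied.

Consider a quotient $\Gamma$ of $\bG$ that has the same exponent as $\bG$ and into which
$\bA$ maps injectively; we start with $\Gamma=\bG$.  As $|H|$ is not admissible, we have
$\exp\Gamma<\mu\le|\Gamma|$.  By \eqref{nodiv}, $|\Gamma|/\exp\Gamma$ is not a power of
$2$, so $\Gamma$ has a subgroup $V\cong\Z_p^2$ with $p$ an odd prime.  We identify $\bA$
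with its image.  If $V$ contains a nonzero element of $\bA-\bA$, we stop.  Otherwise
$m\le|\Gamma|/p^2$.  We then factor out a subgroup of $V$ of order $p$ that meets some
cyclic subgroup of maximum order trivially, and repeat.

When this process ends, either $\Gamma=\bG$, or $m\le|\Gamma|/3$ and $\delta\le1/9$.  For
the final $\Gamma$, $V$, and $p$, we set $n=|\Gamma|/p$ and $k=\lceil\mu/n\rceil-1$.  By a
{\em line} we mean a coset in $\Gamma$ of a subgroup $L\le V$ of order $p$.

\Claim{1} We have $\Delta<\min\{p,2k+1\}\,n$ and $\sigma<n/3$.

\PClaim{1} The divisor $N'=|H||\Gamma|$ of $N$ is at least $r$, so it exceeds $|D|$.  It
is a multiple of $e$, so $N'/e$ and $N'/p$ are admissible.  The claim follows from
\eqref{R} unless $e=2p$.  In that case $4\mid N$ by Lemma \ref{quarter}, and thus
$4\mid N'$.  As $N'\ge2r$, the divisor $N'/(2e)$ is admissible, and $\sigma<n/4$.

\Claim{2} We have $k\ge1$, and every line contains at most $2k$ elements of $\bA$.

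\PClaim{2} Suppose that $L$ contains a nonzero element of $\bA-\bA$.  In the preimage of
$L$ in $\bG$, take a nonzero element of $\bA-\bA$ of least order.  It generates a subgroup
$K$ whose order is divisible by $p$.  If $K$ has index $j$ in that preimage, then it has
index $jn$ in $\bG$, and it satisfies the hypotheses of Proposition \ref{main}.  So each
coset of $L$ contains at most $2j(\lceil\mu/(jn)\rceil-1)\le2k$ elements of $\bA$.  At
least one such $L$ exists, so $k\ge1$.  But then $m>n$, and so every $L$ is of this kind.

\bigskip

Let $F'$ be the image of $F$ in $\Gamma$, and take $X$ and $Y$ from Lemma \ref{arm}.  Since
$|X|+|Y|>2kn$, each line is the difference of two lines parallel to it, the first
containing $x$ points of $X$ and the second $y$ points of $Y$, with $x+y>2k$.  By Claim 2,
$x$ and $y$ are positive.  So every line contains at least $\min\{p,2k\}$ elements of
$F'$, by Theorem \ref{chowla}.  As $|F'|\le\Delta<|\Gamma|$, we conclude that $2k<p$.

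\Claim{3} We have $p=2k+1$.

\PClaim{3} Suppose that $p\ge2k+3$.  Assume that a coset $c_0$ of some $L$ contains
$k+1+j$ elements of $\bA$, where $j\ge1$ is as large as possible.  Let $A_t$ and $D_t$ be
the level sets with respect to $H$.  If a coset $c$ of $L$ contains $x$ elements of $A_t$,
then $x\le k+1+j$.  The image of $D_t$ has at least $2k$ elements in $c_0-c$, and at least
$\min\{p,x+k+j\}$ if $x>0$.  In all cases it has at least
$$2k+1+(x-k)/j$$
elements there: use the first bound if $x\le k-j$, and the second otherwise.  Summing over
$c$ and averaging over $t$ gives $\Delta\ge(2k+1)n+(\mu-kn)/j$, contrary to Claim 1.

So each line has at most $k+1$ points of $\bA$, and at most $p-2k$ points outside $F'$.
Applying Theorem \ref{blok} in each of the $n/p$ cosets of $V$, we get
$$\mu\le kn+n/p,\qquad \Delta\ge|F'|\ge(2k+1)n-n/p.$$
Therefore $\sigma\ge n-3n/p\ge2n/5$, again contrary to Claim 1.

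\bigskip

By Claim 3 we have $\mu>|\Gamma|/3$, so $\Gamma=\bG$, the set $A$ is dense, and $N$ is odd.
Let $v=n/p$.  Each line, and hence each coset of $V$, contains at most one element of $T$.
Since $|T|$ is even and $v$ is odd, $|T|\le v-1$.  Taking level sets with respect to any
$L$, we find from \eqref{T} that
\begin{equation}\label{last}
\sum_{i=1}^p\left(n-|X_i|-|Y_{p+1-i}|\right)\le\eps<\frac32|T|.
\end{equation}
The set $X_i-Y_{p+1-i}$ misses the image of $T$, which has size $|T|$.  So each term of
the sum is nonnegative, and by Lemma \ref{odd} it is at least $|T|/2$ if $X_i$ meets
$Y_{p+1-i}$.

If $Y_{k+2}$ were nonempty, there would be three such terms.  So $Y$ has at most $k+1$
points on each line, and $|Y|\le(kp+1)v$ by Theorem \ref{blok}.  On the other hand,
$$|Y|\ge2\mu-m\ge\frac{M-\eps}2-\sigma-1>\frac{p^2v}2-\frac54|T|-1
>\frac{p^2v}2-\frac54v.$$
Comparing the two bounds gives $p=3$.

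Now $X$ and $Y$ have at most four points in each coset of $V$, with no three collinear.  A
set of $j\le4$ such points meets $4j-\binom j2\le10$ of the twelve lines in its coset.  So
for one of the four choices of $L$, the first and third terms in \eqref{last} add up to at
least $v$.  The second term is at least $|T|/2$: we saw this for $Y_2\ne\emptyset$, and
otherwise it equals $3v-|X_2|\ge v$.  The sum thus exceeds $3|T|/2$.  This contradiction
proves Theorem \ref{diff}.\hfill$\Box$

\section{Mixed and signed sumsets}

We use the following consequence of Kneser's Theorem.  Let $W$ be an $r$-set, let $\Sigma$
be a sum of $h\ge2$ sets $\pm W$, let $\Sigma_2$ be the sum of two of them, and let $U$ be
the stabilizer of $\Sigma$.  If $d$ is a multiple of $|U|$, then
$|W+U|-|U|\ge(\lceil r/d\rceil-1)d$.  Hence
\begin{equation}\label{up}
|\Sigma_2+U|\ge f_2(d,r)\quad\mbox{implies}\quad|\Sigma|\ge f_h(d,r).
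\end{equation}

\begin{proof}[Proof of Theorem \ref{mixed}]
The upper bound was given in Section 2.  Let $U$ be the stabilizer of $kA-lA$.  Theorem
\ref{diff}, applied in $G/U$, gives an admissible multiple $d$ of $|U|$ with
$|A-A+U|\ge f_2(d,r)$.  Now apply \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
The upper bounds are Theorem 5 and Corollary 9 of \cite{BM1}, where the admissible divisors
form the set $D(G,r)$.  For the lower bounds, let $A$ be an $r$-set and $B=A\cup(-A)$.  If
$A$ meets $-A$, then $h_\pm A=hB$ (see \cite{MP}), since terms that cancel may be replaced
by copies of $x$ and $-x$ with $x\in A\cap(-A)$.  So $h_\pm A$ contains $(h-1)A-A$, and
Theorem \ref{mixed} applies.  We may thus assume that $|B|=2r$.

For $h=2$ we have $2_\pm A=(B-B)\setminus\{0\}$, as in \cite{Lee}.  So
$|2_\pm A|\ge f_2(d,2r)-1$ for some $d$ that is admissible for $2r$, and hence for $r$.  If
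$d<2r$, then $f_2(d,2r)>f_2(d,r)$.  If $d\ge2r$ is even, then $d>d/2\ge\varphi_2(G,r)$.  If
$d\ge2r$ is odd, then $d\ge d_r$.  This proves (2).

Now let $h\ge3$, and suppose that $|h_\pm A|<\varphi_h(G,r)$.  Then no divisor of $N$ lies
in $[r,|h_\pm A|]$.  Call a sum of elements of $B$ {\em reduced} if no two of its terms are
negatives of each other; $h_\pm A$ is the set of values of reduced sums of length $h$.  A
{\em transversal} is a set $W$ containing one element of each pair $\pm x$ in $B$; it
satisfies $hW\subseteq h_\pm A$.

\Claim{1} If $U$ is the stabilizer of $hW$ for a transversal $W$, then $|U|$ is not
admissible.  Furthermore, $r\ge h+2$.

\PClaim{1} Kneser's Theorem gives $|hW|\ge f_h(|U|,r)$, and thus the first statement.  Let
$d$ be the largest divisor of $N$ that is less than $r$ and divisible by $|U|$, and let $p$
be a prime dividing $N/d$.  Then $pd\ge r$, so $pd>|hW|>hd$.  Therefore
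$h<p\le\gcd(e,N/|U|)<r$.

\Claim{2} Let $\iota$ be the number of solutions of $2x=0$ in $G$.  Some transversal $W$
has
$$|2W|\ge\max\{5(r-1)/2,\ 3(r-1)-\lfloor\iota/2\rfloor\}.$$

\PClaim{2} By Theorem \ref{mixed}, some $g\in(h-1)A-A$ is not in $h_\pm A$.  Among the
reduced sums with value $g$ whose length $j$ is at most $h$ and has the parity of $h$, choose
one with $j$ maximal, and then with its set $C$ of terms as large as possible.  Thus
$j\le h-2$.  If $j=0$, then no reduced sum of length $4$ vanishes, so
$|2A|=r(r+1)/2\ge3(r-1)$.  So let $j\ge1$.  Put $B'=B\setminus(C\cup(-C))$ and
$n=r-|C|\ge4$.

Let $W'$ be a transversal of $B'$ with $|2W'|$ maximal.  We show that
\begin{equation}\label{tr}
|2W'|\ge\max\{3n/2,\ 2n-\lceil\iota/2\rceil\}.
\end{equation}
If $|2W'|<3n/2$, then by Kneser's Theorem $W'$ lies in a coset of a subgroup $J$, and $2W'$
is a coset of $J$.  It is not $J$ itself, as $0\notin2W'$.  Negating one element of $W'$ then
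gives at least $n-1$ sums in $2W'$ and $n-1$ sums in $J$, contrary to maximality.

For the other bound, fix $a\in B'$, and join each $x\in B'$ to $-x$, and also to $2a-x$ if
this is a different element of $B'$.  The components of this graph are even cycles and paths
with an even number of vertices, and each $x$ with $2x=2a$ is an end of a path.  Take one
color class from each component, including $a$, and otherwise as few solutions of $2x=2a$ as
possible.  In the resulting transversal, $2a$ has at most $\lceil\iota/2\rceil$
representations as a sum of two elements.  Theorem \ref{KS} now gives \eqref{tr}.

Let $W=W'\cup C$.  Suppose that $c+a=x+y$ with $c\in C$, $a\in W'$, and $x,y\in W$.  Then
$\{x,y\}=\{c,a\}$, since otherwise replacing one term $c$ by $x+y-a$ would give a longer
reduced sum for $g$.  Therefore,
$$|2W|\ge|C|n+|2W'|=n+|2W'|+3(|C|-1)+(|C|-1)(n-3).$$
With \eqref{tr}, this proves the claim, except that one more sum is needed when $N$ is odd
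and $C=\{c\}$.  That sum is $2c$.  Indeed, suppose that $2c=x+y$ with $x,y\in W'$; then
$x\ne y$.  If $j=1$, then $x+y-c$ is a longer reduced sum for $g$.  If $j\ge2$, then
replacing $c+c$ by $x+y$ enlarges the set of terms.

\bigskip

Take $W$ from Claim 2, and let $U$ be the stabilizer of $hW$.  Let $d$ be the least
admissible multiple of $|U|$, let $p$ be the least prime dividing $d/|U|$, and put
$e'=\gcd(e,pN/d)$.  Then $p\mid e'$ and $de'/p<r$.  If $e'\ge2p$, then $d\le(r-1)/2$, so
$|2W|\ge2(r-1)+d$.  If $e'=p$, then $d\le r-1$ and $N/d$ is a power of $p$.  Here $p\ne2$,
since no divisor of $N$ lies in $[r,2r-2]$.  So $N/|U|$ is odd, $\iota\le|U|$, and
$|2W|>2(r-1)+d-|U|$.

In both cases $|2W|>f_2(d,r)-|U|$, and therefore $|2W+U|\ge f_2(d,r)$.  By \eqref{up},
$|h_\pm A|\ge|hW|\ge\varphi_h(G,r)$, a contradiction.
\end{proof}

\end{document}
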